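# Wishart Asymptotics and Adaptation for Kronecker Covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Gaussian model with a Kronecker covariance to the classical Wishart model. Let $N$ be the total number of observed entries and $p_{\max}$ the largest mode dimension. When $p_{\max}^2=o(N)$, the data can be transformed into matrices that are close in total variation to independent Wishart matrices, one for each Kronecker factor. Each has asymptotically as many degrees of freedom as would be available if the other factors were known. Every procedure for a Wishart matrix therefore carries over to the Kronecker model, with no assumptions on the eigenvalues of the factors. The condition $p_{\max}^2=o(N)$ is shown to be necessary. When $p_{\max}^{8/3}=o(N)$, the factors of the maximum likelihood estimator are themselves asymptotically independent Wishart matrices up to scale, with an explicit correction to the degrees of freedom. Both results apply to a single array with three or more modes of comparable size.

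*Keywords:* comparison of experiments; free deconvolution; high-dimensional; Kronecker product; tensor; total variation; Wishart distribution.

## 1 Introduction

Consider a random array with $k\ge2$ indices, or modes, where index $a$ takes $p_a\ge 2$ values. The Kronecker model assigns one covariance matrix to each mode and takes the covariance of the whole array to be their tensor product. We observe

$$Y^{(1)},\dots,Y^{(n)}\overset{i.i.d.}{\sim}N(0,\Sigma),\qquad \Sigma=\sigma^2\,\Sigma_1\otimes\cdots\otimes\Sigma_k,\qquad |\Sigma_a|=1, \tag{1}$$

where the determinant constraints make the factors identifiable. Let $N=n\prod_a p_a$ and $m_a=N/p_a$. Write $\mathcal W_p(\Omega,m)$ for the law of the sample covariance matrix of $m$ independent $N_p(0,\Omega)$ vectors, which is a Wishart matrix divided by $m$.

An oracle who knows every parameter except $\Sigma_a$ can whiten the other modes and obtain a draw from $\mathcal W_{p_a}(\Sigma_a,m_a)$. A large theory of estimation and testing is available to this oracle. In this article we ask how much of that theory remains available when all of the factors are unknown and high-dimensional.

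For fixed dimensions, the efficiency of estimators in (1) is studied by Werner, Jansson and Stoica [19]. McCormack and Hoff [13] show that as $n\to\infty$, efficient estimates of the factors behave like independent Wishart matrices with $m_a$ degrees of freedom, and they use this to construct tests. They also show that the partial trace estimator of Linton and Tang [12] can be consistent when $n=1$ and $k\ge3$, under conditions on the eigenvalues. Franks, Oliveira, Ramachandran and Walter [7] obtain error rates for the maximum likelihood estimator (MLE) that are free of eigenvalue conditions, when $N\gtrsim p_{\max}^3$. He and Cheng [8] reduce this requirement to $N\gtrsim p_{\max}^2$. Moment-based tests of particular hypotheses about one factor are given in [17].

These high-dimensional error bounds do not describe the distribution of the estimator, and we are not aware of such a description. A normal approximation cannot supply one in total variation. Even the oracle's matrix is close to Gaussian only when $m_a\gg p_a^3$ [4, 9], which excludes a single $p\times p\times p$ array.

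We show that the Wishart description holds in total variation. Theorem 1 constructs independent Wishart matrices with $(1-o(1))m_a$ degrees of freedom from the data whenever $p_{\max}^2=o(N)$. Theorem 2 shows that this is impossible otherwise. Theorem 3 shows that if $p_{\max}^{8/3}=o(N)$, the unmodified MLE has this distribution up to scale, with $(N-\sum_{b\ne a}p_b^2)/p_a$ degrees of freedom.

Section 2 gives an exact representation of each estimated factor as a Wishart matrix with a small, randomly rotated perturbation of its covariance. Section 3 studies such matrices. The two main results on adaptation are in Section 4, and the distribution of the MLE is treated in Section 5. Proofs are in the Appendix.

Throughout, $k$ is fixed, and $C,c$ are large and small positive constants that depend only on $k$. We set

$$s=p_{\max}+\lceil\log N\rceil,\qquad \varepsilon=s^2/N .$$

For a $p\times p$ matrix, $\tau(A)=\operatorname{tr}(A)/p$, $\|A\|$ is the operator norm, and $\|A\|_2=\|A\|_F/\sqrt p$. The *shape* of a positive definite matrix is $A/|A|^{1/p}$. When a mode $a$ has been fixed we write $p=p_a$, $m=m_a$ and $x=p/m$. Note that $x\le\varepsilon$.

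## 2 The Kronecker MLE as a Perturbed Wishart Matrix

Stack the observations into $Y\in\mathbb R^N$, and let $Y_{(a)}$ be the $p_a\times m_a$ matrix whose rows are indexed by mode $a$. Up to a constant, $S_a=Y_{(a)}Y_{(a)}^\top/m_a$ is the $a$th partial trace of the sample covariance matrix.

Let $\hat\Sigma_1,\dots,\hat\Sigma_k$ be the determinant-one factors of the MLE. They are set to the identity if the MLE does not exist or is not unique. The MLE is equivariant under invertible transformations of each mode, so its distribution can be studied at $\Sigma=I$. There $S_a$ is the oracle's estimator, and the discrepancy between the two estimators is

$$R=\frac{S_a^{-1/2}\hat\Sigma_aS_a^{-1/2}}{\tau(S_a^{-1/2}\hat\Sigma_aS_a^{-1/2})}. \tag{2}$$

For a positive definite $R$, let $P_R$ be the law of $W^{1/2}URU^\top W^{1/2}$, where $W\sim\mathcal W_p(I,m)$ and $U$ is an independent Haar orthogonal matrix. This law depends on $R$ only through its eigenvalues.

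**Lemma 1.** *Let $\Sigma=I$, and let $\mathcal F_a$ be the $\sigma$-field generated by the row space of $Y_{(a)}$. The event that the MLE exists uniquely belongs to $\mathcal F_a$. On this event, the eigenvalues of $R$ and the factors $\hat\Sigma_b$, $b\neq a$, are $\mathcal F_a$-measurable. Given $\mathcal F_a$, the factor $\hat\Sigma_a$ is distributed as the shape of a draw from $P_R$.*

Thus the other factors influence $\hat\Sigma_a$ only through the eigenvalues of $R$. The sampling error of $W$ is of order $\sqrt x$. The next lemma shows that $R-I$ is smaller by a factor of $\sqrt\varepsilon$, and that its power sums are nearly constant.

**Lemma 2.** *Let $\Sigma=I$ and $\varepsilon\le c$. There is an event $\mathcal G_1$, of probability at least $1-Ce^{-s}$, on which the MLE exists uniquely and for which*

$$\mathbb E(\|R-I\|_F\mid\mathcal G_1)\le Cp\sqrt{\varepsilon/m}.$$

*If $p\ge C$, there is an event $\mathcal A\subset\mathcal G_1$, of probability at least $1-Ce^{-p}$, on which $\|R-I\|\le\delta_1:=C_1\sqrt{\varepsilon x}$. Moreover,*

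$$\operatorname{Var}\big(\operatorname{tr}(R-I)^j\mid\mathcal A\big)\le Cj^2\delta_1^{2j},\qquad j\ge1 .$$

*The constant $C_1$ depends only on $k$.*

We locate the MLE by the device of He and Cheng [8], which is to apply Gaussian concentration to a constrained, equivariant version of the estimator. The additional factor of $\sqrt\varepsilon$ for $R$ is what is new here.

## 3 Wishart Matrices with a Randomly Rotated Covariance

A perturbation of size $\sqrt{\varepsilon x}$ in all $p$ eigenvalues need not be negligible in total variation. However, the random rotation hides everything about the perturbation except its first few power sums.

**Lemma 3.** *Let $p\ge4$ and $x\le c$, and suppose that $\|R-I\|,\|R'-I\|\le\eta\le c\sqrt x$. Then*

$$d_{TV}(P_R,P_{R'})\le \sum_{j\ge1}\Big(\frac C{\sqrt x}\Big)^j\big|\operatorname{tr}(R-I)^j-\operatorname{tr}(R'-I)^j\big|+\frac{C\eta^2}{x}+Ce^{-p}.$$

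The proof uses a quantitative version of the uniqueness argument for Schwinger–Dyson equations of Collins, Guionnet and Maurel-Segala [5].

A Wishart matrix with fewer degrees of freedom is itself a mixture of the laws $P_R$. Split a $p\times m$ standard normal matrix $G=(G',G'')$ into blocks with $m'$ and $\ell=m-m'$ columns. Put $W=GG^\top/m$, $W''=G''G''^\top/m$ and

$$R_0=\frac m{m'}\big(I-W^{-1/2}W''W^{-1/2}\big).$$

This scaled matrix beta variable is orthogonally invariant and independent of $W$. Since $W^{1/2}R_0W^{1/2}=G'G'^\top/m'$,

$$\mathcal W_p(I,m')=\mathbb E\,P_{R_0}. \tag{3}$$

This suggests multiplying the MLE by a further randomly rotated matrix, chosen so that the combined perturbation has the power sums of $R_0$. Spectra of such products are described by free multiplicative convolution $\boxtimes$.

For a compactly supported probability measure $\mu$ on $(0,\infty)$, let $u_\mu(z)=\int t\,(z-t)^{-1}d\mu(t)$, and let $K_\mu$ be the inverse of $u_\mu$ near $z=\infty$. The S-transform $\mathsf S_\mu(u)=(1+u)/(uK_\mu(u))$ determines $\mu$ and satisfies $\mathsf S_{\mu\boxtimes\nu}=\mathsf S_\mu\mathsf S_\nu$ [15].

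**Lemma 4.** *Let $x'=p/m'$ and $\delta=\sqrt{x'-x}$. Let $\mu$ be a probability measure with mean one that is supported within $\delta_1$ of $1$. If $\delta$, $x/\delta$ and $\delta_1/\delta$ are at most $c$, there are probability measures $\nu_0$ and $\nu$, supported within $3\delta$ of $1$, such that*

$$\mathsf S_{\nu_0}(u)=\frac{1+xu}{1+x'u},\qquad \mu\boxtimes\nu=\nu_0 .$$

The measure $\nu_0$ approximates the spectrum of $R_0$, as shown in Lemma 0.4. Lemma 4 is a multiplicative form of the superconvergence phenomenon of Bercovici and Voiculescu [2].

## 4 Recovering Independent Wishart Matrices

Define the randomized statistics

$$V_a=g_a\cdot\text{shape of }\big(\hat\Sigma_a^{1/2}U_aB_aU_a^\top\hat\Sigma_a^{1/2}\big),\qquad a=1,\dots,k. \tag{4}$$

Here $U_a$ is Haar orthogonal, and $g_a$ has the law of $|W|^{1/p_a}$ for $W\sim\mathcal W_{p_a}(I,m_a')$. These variables are independent of each other and of the data. The $B_a$ are deterministic diagonal matrices, obtained from Lemma 4.

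**Theorem 1.** *There are constants $C_0,C,c$, depending only on $k$, with the following property. Let $\varepsilon\le c$ and*

$$m_a'=m_a-\lceil C_0s^2/p_a\rceil\ \ge\ (1-2C_0\varepsilon)\,m_a .$$

*There are matrices $B_a$, depending only on $n,p_1,\dots,p_k$, such that for every $\Sigma$ in (1),*

$$d_{TV}\Big(\mathcal L(V_1,\dots,V_k),\ \prod_{a=1}^k\mathcal W_{p_a}(\Sigma_a,m_a')\Big)\le C\sqrt\varepsilon\,\log(1/\varepsilon).$$

In Le Cam's terminology, the deficiency of the Kronecker experiment with respect to the product of Wishart experiments tends to zero when $p_{\max}^2=o(N)$. For one $p\times p\times p$ array, the theorem gives three independent Wishart matrices with $p^2-O(p)$ degrees of freedom, where the oracle has $p^2$. For $p\times p$ matrix data it requires only that $n\to\infty$, however slowly relative to $p$.

Since the approximation is in total variation, it applies to every decision problem at once.

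**Corollary 1.** *Consider any decision problem about $\Sigma_a\in\mathcal H$, where $\mathcal H$ is a set of determinant-one covariance matrices and the loss takes values in $[0,1]$. Let $\mathcal R_W(m)$ be the minimax risk given a draw from $\mathcal W_{p_a}(\Sigma_a,m)$. Let $\mathcal R_K$ be the minimax risk in (1), with the other parameters unrestricted. If $\varepsilon\le c$, then*

$$\mathcal R_W(m_a)\le\mathcal R_K\le\mathcal R_W(m_a')+C\sqrt\varepsilon\log(1/\varepsilon).$$

The corollary covers, for example, sparse principal components, graphical model selection, estimation of functionals, and detection boundaries. In each case the unknown factors cost at most a vanishing fraction of the sample size and a vanishing additive error. The next result shows that the condition on the dimensions cannot be weakened.

**Theorem 2.** *Consider a sequence of models with $N\to\infty$ and $p_{\max}^2/N\ge y$, where $0<y\le1$. Let $b$ be a mode of largest dimension and let $a\ne b$. If some randomized statistic $V$ satisfies*

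$$\sup_\Sigma d_{TV}\big(\mathcal L(V),\mathcal W_{p_a}(\Sigma_a,m')\big)\to0,$$

*then $\limsup m'/m_a\le1-y/4$.*

Consequently, as $N\to\infty$, Wishart matrices with $(1-o(1))m_a$ degrees of freedom can be recovered for all modes **if and only if $p_{\max}^2=o(N)$**.

## 5 The Distribution of the MLE: Corrected Degrees of Freedom

The randomization in (4) matches all of the power sums in Lemma 3. The second power sum alone can be matched by adjusting the degrees of freedom, and in a smaller range of dimensions this is enough. Define

$$m_a^*=m_a-\Big\lfloor \frac1{p_a}\sum_{b\neq a}p_b^2\Big\rfloor .$$

**Theorem 3.** *Let $\varepsilon\le c$, and let $\tilde W_a$ be the shapes of independent draws from $\mathcal W_{p_a}(\Sigma_a,m_a^*)$. For every $\Sigma$ in (1),*

$$d_{TV}\big(\mathcal L(\hat\Sigma_1,\dots,\hat\Sigma_k),\ \mathcal L(\tilde W_1,\dots,\tilde W_k)\big)\le C\Big(\frac{s^4}{N^{3/2}}+\sqrt\varepsilon\log(1/\varepsilon)\Big).$$

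For one $p\times p\times p$ array, $m_a^*=p^2-2p$ and the bound is $Cp^{-1/2}\log p$. The following consequence extends the testing result for the MLE in [13, Lemma 4] to high dimensions and to arbitrary scale-invariant tests.

**Corollary 2.** *Suppose that $p_{\max}^{8/3}=o(N)$. For each $a$, take a scale-invariant test about $\Sigma_a$, designed for a draw from $\mathcal W_{p_a}(\Sigma_a,m_a^*)$, and apply it to $\hat\Sigma_a$. Uniformly in $\Sigma$, each test has the same power function as in the Wishart model up to $o(1)$, and the $k$ decisions are asymptotically independent.*

The correction to the degrees of freedom matters. Take $n=1$, $k=3$ and $p_a=p$, and let $J=\|\hat\Sigma_1/\tau(\hat\Sigma_1)-I\|_2^2$ be John's sphericity statistic. For a $\mathcal W_p(I,m)$ matrix, $mJ-p$ converges to $N(1,4)$ as $p\to\infty$ with $p/m\to0$ [3]. By Theorem 3, under $\Sigma_1=I$,

$$(p^2-2p)J-p\Rightarrow N(1,4),\qquad\text{whereas}\qquad p^2J-p\Rightarrow N(3,4).$$

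A nominal 5% test that uses the fixed-dimension calibration $m_1=p^2$ therefore has a limiting size of about 26%. The corrected test has limiting size 5%.

## 6 Conclusion

Unknown Kronecker factors are asymptotically free of cost, for all modes and all decision problems in the sense of Theorem 1, exactly when the number of parameters is negligible relative to the number of observed entries. Under a stronger condition, the MLE can simply be treated as a collection of independent Wishart matrices.

Some questions are left open. The matrices $B_a$ are defined through the expected spectral distribution of $R$, and we do not give them in closed form. We have not shown that the exponent $8/3$ in Theorem 3 is optimal. When $p_{\max}^2/N$ has a positive limit, it would be of interest to find the exact fraction of the degrees of freedom that can be retained.

## A Proofs

Except in the proofs of Theorem 2 and Corollary 1, we take $\Sigma=I$ unless stated otherwise. Write

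$$\rho=\sqrt\varepsilon,\qquad A^\circ=A-\tau(A)I,\qquad [A]=A/\tau(A)-I .$$

For an operator $T$ on $\mathbb R^N$, let $q(T)=\langle Y,TY\rangle/N$. A matrix attached to one mode acts as the identity on the other modes. For an operator $\Theta$ on the columns of $Y_{(a)}$, let $\Psi_a(Y,\Theta)=Y_{(a)}\Theta Y_{(a)}^\top/m_a$, so that $\tau(A\Psi_a(Y,\Theta))=q(A\otimes\Theta)$.

We use the standard fact [18] that a $p\times\ell$ standard normal matrix $G$ satisfies

$$\|GG^\top-\ell I\|\le C(\sqrt{t\ell}+t)\quad\text{with probability at least }1-2e^{-t},\quad t\ge p. \tag{5}$$

**Proof of Lemma 1.** Let the rows of $Q$ be an orthonormal basis of the row space of $Y_{(a)}$, chosen as a measurable function of that space. Then $Y_{(a)}=\sqrt m\,S_a^{1/2}UQ$, where $S_a\sim\mathcal W_p(I,m)$, $U$ is Haar orthogonal, and $S_a,U,Q$ are independent.

By equivariance, the MLE exists uniquely for $Y$ exactly when it does for $Q$. In that case $\hat\Sigma_b(Y)=\hat\Sigma_b(Q)$ for $b\ne a$, and

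$$\hat\Sigma_a(Y)\propto S_a^{1/2}U\hat\Sigma_a(Q)U^\top S_a^{1/2}.$$

In particular $R\propto U\hat\Sigma_a(Q)U^\top$. All of the claims follow. ∎

**Lemma 0.1.** *Let $Z$ be a standard normal vector and $\mathcal G$ a set with $\mathbb P(Z\in\mathcal G)\ge1/2$. The following statements are conditional on $Z\in\mathcal G$.*

*(a) If $f$ is $L$-Lipschitz on $\mathcal G$, then $\operatorname{Var}f\le2L^2$. For $t\ge1$, $|f-\mathbb Ef|\le CL\sqrt t$ with probability at least $1-e^{-t}$.*

*(b) Let $F$ map $\mathcal G$ to traceless symmetric $p\times p$ matrices and be $L$-Lipschitz in Frobenius norm. Suppose that $O(p)$ acts orthogonally on $Z$, preserves $\mathcal G$, and acts on $F$ by conjugation. Then $\mathbb E\|F\|_F\le CLp$. For $t\ge p$, $\|F\|\le CL\sqrt t$ with probability at least $1-e^{-t}$.*

*Proof.* For (a), extend $f$ to an $L$-Lipschitz function on the whole space, and apply the Gaussian Poincaré and concentration inequalities. In (b), $\mathbb EF$ is traceless and commutes with $O(p)$, so it is zero. Apply (a) to the entries of $F$, and to $v^\top Fv$ for $v$ in a $1/4$-net of the sphere with at most $9^p$ points. ∎

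**Lemma 0.2.** *If $\varepsilon\le c$, there is an event $\mathcal G$, invariant under $\prod_aO(p_a)$ and of probability at least $1-Ce^{-s}$, on which the following bounds hold for all symmetric matrices:*

$$\|S_a-I\|\le C\rho, \tag{6}$$

$$|q(A_a\otimes A_b)-\tau(A_a)\tau(A_b)|\le C\rho\|A_a\|_2\|A_b\|_2\quad(a\ne b), \tag{7}$$

$$\Big|q(A_1\otimes\cdots\otimes A_k)-\prod_a\tau(A_a)\Big|\le C\rho\prod_a\|A_a\| . \tag{8}$$

*Proof.* The set defined by these bounds is invariant. Bound (6) is (5) with $t=s$.

For fixed $A_a$ of norm at most one, Bernstein's inequality shows that the left side of (8) exceeds $t\le1$ with probability at most $2e^{-cNt^2}$. The operator-norm unit balls have $1/(2k)$-nets whose product has at most $e^{Cs^2}$ points. A union bound and multilinearity give (8).

For (7) we use Pisier's argument [16]. Cut $Y$ into $n'=N/(p_ap_b)$ matrices $G_i$ of size $p_a\times p_b$, and pad them with independent normal entries to size $s\times s$. The left side of (7) is at most

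$$N^{-1}\Big\|\sum_i(G_i\otimes G_i-\mathbb E\,G_i\otimes G_i)\Big\|\,\|A_a\|_F\|A_b\|_F .$$

Symmetrize with independent copies $G_i'$ and rotate each pair $(G_i,G_i')$ by $45^\circ$. The $L^{2s}$ norm of the operator norm above is then at most twice that of $\|X\|$, where $X=\sum_iG_i\otimes G_i'$. We have

$$\mathbb E\operatorname{tr}(XX^\top)^s=\sum_{\mathbf i}e_{\mathbf i}^2,\qquad e_{\mathbf i}=\mathbb E\operatorname{tr}(G_{i_1}G_{i_2}^\top\cdots G_{i_{2s}}^\top).$$

Put $h=\mathbb E\operatorname{tr}(G_1G_1^\top)^s\le s(Cs)^s$. Wick's formula and Hölder's inequality give $0\le e_{\mathbf i}\le h$. Since $\sum_iG_i$ has the law of $\sqrt{n'}G_1$, we also have $\sum_{\mathbf i}e_{\mathbf i}=n'^sh$. Hence $\mathbb E\|X\|^{2s}\le n'^sh^2$. By Markov's inequality, the operator norm is at most $Cs\sqrt{n'}$ with probability at least $1-e^{-s}$. This gives (7). ∎

**Proof of Lemma 2.** Let $r=C_*\rho$, where $C_*\ge1$ is chosen below. Until then, constants do not depend on $C_*$, provided that $r\le c$. Let $\mathcal K$ be the convex set of tuples $D=(D_a)$ of traceless symmetric matrices with $\|D_a\|\le r$. Give it the norm $|D|^2=\sum_a\|D_a\|_2^2$. Define

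$$\Theta_a(D)=\bigotimes_{b\ne a}(I+D_b)^{-1},\qquad H_a(Y,D)=\Psi_a(Y,\Theta_a(D)-I),\qquad \Gamma_a(Y,D)=[S_a+H_a(Y,D)].$$

After the overall scale is optimized, the likelihood equations for factors proportional to $I+D_a$ are $D=\Gamma(Y,D)$.

Let $Y,Y'\in\mathcal G$. By (6), for any $\Theta$,

$$\|\Psi_a(Y,\Theta)\|\le2\|\Theta\|,\qquad\|\Psi_a(Y,\Theta)-\Psi_a(Y',\Theta)\|_2\le C\|\Theta\|\,|Y-Y'|/\sqrt N. \tag{9}$$

Since $\|\Theta_a(D)-I\|\le Cr$, it follows that $\|H_a\|\le Cr$ and that $H_a$ is $Cr/\sqrt N$-Lipschitz in $Y$. We claim that also

$$\|H_a(Y,D)-H_a(Y,D')\|_2\le Cr|D-D'|. \tag{10}$$

The derivative of $\tau(AH_a)$ with respect to $D_b$, in a traceless direction $E$, is $-q(A\otimes\tilde E\otimes\Theta')$. Here $\tilde E=(I+D_b)^{-1}E(I+D_b)^{-1}$, and $\Theta'$ is the product over the remaining modes. We have $\|\tilde E-E\|_2\le Cr\|E\|_2$ and $\|\Theta'-I\|\le Cr$. By (6), $|AY|^2\le2N\|A\|_2^2$, and likewise in mode $b$. The Cauchy–Schwarz inequality shows that the derivative is

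$$-q(A\otimes E)+O(r)\|A\|_2\|E\|_2 .$$

The first term obeys the same bound, by (7) and $\tau(E)=0$. This proves (10).

The map $A\mapsto[A]$ is $C$-Lipschitz in $\|\cdot\|_2$ on $\{\|A-I\|\le1/2\}$. Let $\Pi$ be the metric projection onto $\mathcal K$. For small $r$, the map $D\mapsto\Pi\Gamma(Y,D)$ is a $1/2$-contraction of $\mathcal K$. Its fixed point $D(Y)$ is orthogonally equivariant and $C/\sqrt N$-Lipschitz on $\mathcal G$.

Lemma 0.1(b) with $t=s$ gives $\|D_a(Y)\|\le C\sqrt{p_as/N}\le C\rho$ for all $a$, outside an event of probability $Ce^{-s}$. Choose $C_*$ to be twice this last constant. Let $\mathcal G_1\subset\mathcal G$ be the event that $D(Y)$ lies in the interior of $\mathcal K$.

On $\mathcal G_1$ the projection is inactive, so $D(Y)$ solves the likelihood equations. The negative log-likelihood is geodesically convex [20], so this solution is an MLE. A second MLE would be joined to it by a geodesic of MLEs. That would produce further fixed points in $\mathcal K$, which is impossible.

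On $\mathcal G_1$, put $H=H_a(Y,D(Y))$. Then

$$R-I=[I+S_a^{-1/2}HS_a^{-1/2}]. \tag{11}$$

By (9) and (10), $\|H\|\le C\rho$ and $H$ is $C\rho/\sqrt N$-Lipschitz in $\|\cdot\|_2$. The matrix $S_a^{-1/2}$ is bounded and $C/\sqrt N$-Lipschitz. Therefore $R$ is Lipschitz in Frobenius norm with constant $L=C\rho/\sqrt m$.

Lemma 0.1(b) gives the bound on $\mathbb E\|R-I\|_F$. With $t=p$ it also gives the event $\mathcal A$. On $\mathcal A$, the function $\operatorname{tr}(R-I)^j$ is $j\delta_1^{j-1}\sqrt p\,L$-Lipschitz, and $\sqrt p\,L\le C\delta_1$. Lemma 0.1(a) gives the variance bound. ∎

For the next lemma, let $p\ge4$, and let $T,\Delta$ be symmetric $p\times p$ matrices of norm at most one. Let $M=UTU^\top$, where $U\in SO(p)$ has density proportional to $\exp(p\theta\operatorname{tr}(M\Delta))$ with respect to Haar measure. Under Haar measure, $M$ has the same law for $SO(p)$ as for $O(p)$.

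A *word* with $r\ge1$ blocks and degree $d=\sum_i j_i$ is a product

$$w=M^{j_1}A_1\cdots M^{j_r}A_r,\qquad j_i\ge1 .$$

The $A_i$ are deterministic with $\|A_i\|\le1$, except that one of them need only satisfy $\|A_i\|_2\le1$. Put $\varphi(w)=\mathbb E\tau(w)$, and note that $|\tau(w)|\le1$.

**Lemma 0.3.** *If $|\theta|\le c$, then $\operatorname{Var}\tau(w)\le Cr^2/p^2$. Let $\varphi'$ be defined from another matrix $T'$, with the same $\theta$ and $\Delta$. For $\gamma\in(0,1]$ with $\gamma\ge336|\theta|$,*

$$|\varphi(w)-\varphi'(w)|\le21^{r-1}\gamma^{1-d}\Big(2\sup_{j\ge1}\gamma^{j-1}|\varphi(M^j)-\varphi'(M^j)|+\frac{C\gamma}p\Big).$$

*If $\theta=0$, this also holds when $\varphi'$ is the trace under which $M$ has a given distribution on $[-1,1]$ and is free from the deterministic matrices.*

*Proof.* In the Frobenius metric, $SO(p)$ has Ricci curvature $(p-2)/4$, and the Hessian of the log-density is at most $4p|\theta|$ in absolute value. The Bakry–Émery criterion [1, Section 4.4] gives a Poincaré inequality with constant $C/p$.

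The derivative of $M^j$ along $U\mapsto e^{tX}U$ is $XM^j-M^jX$. It follows that $\tau(w)$ is $2r/\sqrt p$-Lipschitz in $U$. This proves the variance bound.

Write $w=P_iM^{j_i}Q_i$, where $P_1=I$. For antisymmetric $X$, integration by parts gives

$$\mathbb E\sum_iP_i(XM^{j_i}-M^{j_i}X)Q_i=-p\theta\,\mathbb E\big[w\operatorname{tr}(X(M\Delta-\Delta M))\big].$$

Take $X=e_ue_v^\top-e_ve_u^\top$, read off the $(u,v)$ entry, and sum over $u,v$. We use the identity $\sum_{u,v}(PXQ)_{uv}=\operatorname{tr}P\operatorname{tr}Q-\operatorname{tr}(PQ^\top)$. After dividing by $p^2$,

$$\varphi(w)=\sum_{i=1}^r\varphi(P_iM^{j_i})\varphi(Q_i)-\sum_{i=2}^r\varphi(P_i)\varphi(M^{j_i}Q_i)-2\theta\varphi\big(w(M\Delta-\Delta M)\big)+e(w). \tag{12}$$

The error $e(w)$ consists of $2r$ transposed terms, each at most $1/p$, and at most $2r$ covariances of traces. Thus $|e(w)|\le Cr^3/p$. When $r=1$ the error is zero, because $\tau(M^j)$ is constant and the two transposed terms cancel.

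The free trace satisfies (12) with $\theta=0$ and $e=0$. To see this, replace each $A_i$ by $A_i\otimes I_L$, let $L\to\infty$, and use the asymptotic freeness of Haar orthogonal matrices [6].

Let $\beta=1/21$ and

$$\Lambda=\sup_w\gamma^{d-1}\beta^{r-1}|\varphi(w)-\varphi'(w)|\le2 .$$

Subtract the two versions of (12) and multiply by $\gamma^{d-1}\beta^{r-1}$. The terms are bounded as follows.

- The $\theta$ term involves two words of degree $d+1$ with at most $r+1$ blocks. It contributes at most $4|\theta|\Lambda/(\gamma\beta)\le\Lambda/4$.
- If $r=1$, the only other term contributes at most $\gamma^{d-1}|\varphi(M^d)-\varphi'(M^d)|$.
- If $r\ge2$, then by cyclicity each factor in the two sums is either deterministic or a word with degree at most $d$ and at most $r-1$ blocks. Each number of blocks occurs at most five times. These terms contribute at most $5\Lambda\beta/(1-\beta)=\Lambda/4$.
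- If $r\ge2$, then $d\ge2$, so the errors contribute at most $C\gamma\beta^{r-1}r^3/p\le C\gamma/p$.

Taking the supremum over $w$ and rearranging proves the lemma. ∎

**Proof of Lemma 3.** The law $P_R$ is also the mixture of $\mathcal W_p(URU^\top,m)$ over Haar $U$, since both are orthogonally invariant and have the same eigenvalue distribution. Its density is therefore

$$f_R(X)\propto|X|^{(m-p-1)/2}e^{-m\operatorname{tr}(X)/2}\int\exp\Big(-\frac m2\operatorname{tr}\big((X-I)U(R^{-1}-I)U^\top\big)\Big)dU .$$

Let $\mathcal D$ be the convex set $\{\|X-I\|\le C_2\sqrt x\}$. By (5), for a suitable absolute constant $C_2$, both laws give $\mathcal D$ probability at least $1-2e^{-p}$.

For $X\in\mathcal D$, the integrand is the weight in Lemma 0.3, with

$$T=\frac{R^{-1}-I}{2\eta},\qquad\Delta=\frac{X-I}{C_2\sqrt x},\qquad\theta=-\frac{C_2\eta}{\sqrt x}.$$

Define $T'$ from $R'$ in the same way. The second derivative of $\log f_R$ in a symmetric direction $A$ is

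$$-\frac{m-p-1}2\operatorname{tr}(X^{-1}A)^2+m^2\eta^2\operatorname{Var}\operatorname{tr}(MA)\le\Big(-\frac m3+\frac{Cm\eta^2}x\Big)\|A\|_F^2\le-\frac m4\|A\|_F^2 .$$

The same bound holds for $f_{R'}$. The logarithmic Sobolev inequality for a strongly log-concave density on a convex set, together with Pinsker's inequality, gives

$$d_{TV}\big(P_R(\cdot\mid\mathcal D),P_{R'}(\cdot\mid\mathcal D)\big)\le m^{-1/2}\sup_{\mathcal D}\|\nabla\log(f_R/f_{R'})\|_F .$$

The gradient equals $-m\eta(\mathbb EM-\mathbb E'M)$. Hence the right side is at most

$$\frac{p\eta}{\sqrt x}\,\sup_{X\in\mathcal D}\ \sup_{\|A\|_2\le1}|\varphi(MA)-\varphi'(MA)| .$$

Lemma 0.3 with $\gamma=336|\theta|$ bounds this by $C\sup_j\gamma^j|\operatorname{tr}T^j-\operatorname{tr}T'^j|+C\gamma^2$.

Finally, $\gamma/(2\eta)=C/\sqrt x$ and

$$(R^{-1}-I)^j=\sum_{i\ge j}(-1)^i\binom{i-1}{j-1}(R-I)^i .$$

Since $\sum_j\binom{i-1}{j-1}\lambda^j\le(2\lambda)^i$ for $\lambda\ge1$, the stated bound follows. ∎

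**Proof of Lemma 4.** Put $\xi=1/(z-1)$ and $h(\xi)=\sum_{j\ge2}\xi^j\int(t-1)^jd\mu$. For $|\xi|\le1/(2\delta_1)$ we have $|h|\le2\delta_1^2|\xi|^2$. Since $\mu$ has mean one,

$$u_\mu=\xi+(1+\xi)h,\qquad\frac1{\mathsf S_\mu(u_\mu)}=1+\frac h{\xi(1+h)}.$$

By Rouché's theorem, $\xi$ is an analytic function of $u$ on a disc $|u|\le c/\delta_1$, with $|\xi|\le2|u|$. On this disc $\mathsf S_\mu$ is analytic and equals $1+O(\delta_1^2|u|)$.

We seek $\nu$ whose inverse transform is

$$K(u)=\frac{(1+u)(1+x'u)}{u(1+xu)}\,\mathsf S_\mu(u).$$

For $|\zeta|\le4$,

$$K(\zeta/\delta)=\Big(1+\frac\delta\zeta\Big)\Big(1+\frac{\delta\zeta}{1+x\zeta/\delta}\Big)\Big(1+O\Big(\frac{\delta_1^2|\zeta|}\delta\Big)\Big)=1+\delta\kappa(\zeta),\qquad\kappa(\zeta)=\frac1\zeta+\zeta+e(\zeta).$$

The function $e$ is analytic, real on the real axis, and of size $O(\delta+x/\delta+\delta_1^2/\delta^2)$. We may therefore assume that $|e|,|e'|\le1/10$ on $|\zeta|\le3$.

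Consider the half-disc $\{|\zeta|<2,\ \operatorname{Im}\zeta<0\}$. On its diameter $\kappa$ is real, with a pole at zero. On its arc,

$$\operatorname{Im}\kappa=\tfrac34\operatorname{Im}\zeta+\operatorname{Im}e<0 .$$

So the number of solutions of $\kappa(\zeta)=\omega$ in the half-disc is the same for all $\omega$ in the upper half-plane. Taking $\omega$ large shows that this number is one.

The solution $\zeta(\omega)$ is analytic, has negative imaginary part, and is asymptotic to $1/\omega$. It is therefore the Cauchy transform of a probability measure $\lambda$. For $|\omega|\ge3$, Rouché's theorem gives exactly one solution in the unit disc. This solution is analytic in $\omega$ and real for real $\omega$, so $\lambda$ is supported in $[-3,3]$.

Define $\nu$ by requiring $t\,d\nu(t)$ to be the image of $\lambda$ under $y\mapsto1+\delta y$. Then $u_\nu(z)=\zeta((z-1)/\delta)/\delta$ is the inverse of $K$. Since $K(-1)=0$, the total mass of $\nu$ is $-u_\nu(0)=1$.

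Taking $\mu$ to be the point mass at one gives $\nu_0$. In general $\mathsf S_\mu\mathsf S_\nu=\mathsf S_{\nu_0}$, as required. ∎

**Lemma 0.4.** *Let $\ell\le m/2$, $x\le c$ and $p\ge C$. There is an event $\mathcal A_0$, of probability at least $1-Ce^{-p}$, on which*

$$\|W-I\|\le C\sqrt x,\qquad\|W''-(\ell/m)I\|+\|R_0-I\|\le C(\sqrt{p\ell}+p)/m .$$

*If also $\ell\ge p$ and $\delta,x/\delta\le c$, then for every $j\ge1$,*

$$\mathbb E\Big(\Big|\operatorname{tr}(R_0-I)^j-p\int(t-1)^jd\nu_0\Big|\ \Big|\ \mathcal A_0\Big)\le(C\delta)^j .$$

*Proof.* The first claim follows from (5) and the definition of $R_0$.

Now let $\ell\ge p$, so that $\delta\asymp\sqrt{p\ell}/m\le\ell/m$. On $\mathcal A_0$ we have $\|R_0-I\|\le C\delta$. The product rule, as in (9), shows that $R_0$ is a $C\delta/\sqrt p$-Lipschitz function of $G$ on $\mathcal A_0$, in Frobenius norm.

Let $z=1+\delta\omega$, where $|\omega|$ is a sufficiently large constant. Put $u=\tau(R_0(z-R_0)^{-1})$ and $\zeta=\delta u$. By Lemma 0.1(a), $\operatorname{Var}(\zeta\mid\mathcal A_0)\le C/p^2$.

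We find the mean of $\zeta$ from a loop equation, as in [10]. Let $\bar b=m'/m$. The eigenvalues $b_i$ of $\bar bR_0$ have density proportional to [14, Section 3.3]

$$\prod_ib_i^{(m'-p-1)/2}(1-b_i)^{(\ell-p-1)/2}\prod_{i<l}|b_i-b_l| .$$

Put $z_0=\bar bz$ and $g(b)=\chi(b)\,b(1-b)/(z_0-b)$. Here $\chi$ is a smooth cutoff with $|\chi'|\le C/\delta$. It equals one on the interval containing the spectrum on $\mathcal A_0$, and it vanishes outside twice that interval. Integration by parts shows that

$$\sum_ig'(b_i)+\sum_{i,l}\frac{g(b_i)-g(b_l)}{b_i-b_l}+\sum_i\chi(b_i)\frac{m'-p-1-(m-2p-2)b_i}{z_0-b_i} \tag{13}$$

has mean zero, where the diagonal terms of the double sum are $g'(b_i)$.

Multiply (13) by $x'z_0/p^2$. We have $|g'|\le C/x'$, and the terms of the last sum are $O(m)$. The product is therefore always bounded by $C$.

On $\mathcal A_0$, let $G_0=p^{-1}\sum_i(z_0-b_i)^{-1}=(1+u)/z_0$. The double sum equals $p^2(z_0(1-z_0)G_0^2+1)$. The last sum equals $p((m'-p)G_0-(m-2p)u)+O(p/\delta)$. Substituting, the product is $\mathcal Q(\zeta)+O(1/p)$, where

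$$\mathcal Q(\zeta)=(1+u)(1+x'u)-zu(1+xu)=1+\Big(\frac{x'}\delta-\omega\Big)\zeta+\Big(1-\frac{x\omega}\delta\Big)\zeta^2 .$$

Consequently $\bar\zeta=\mathbb E(\zeta\mid\mathcal A_0)$ satisfies $\mathcal Q(\bar\zeta)=O(1/p)$.

By the formula for $\mathsf S_{\nu_0}$, the quantity $\zeta_0=\delta u_{\nu_0}(z)$ satisfies $\mathcal Q(\zeta_0)=0$. Both $\bar\zeta$ and $\zeta_0$ are $O(1/|\omega|)$. For $|\omega|$ large, this gives $|\mathcal Q(\bar\zeta)-\mathcal Q(\zeta_0)|\ge|\bar\zeta-\zeta_0|$. Hence

$$\mathbb E(|\zeta-\zeta_0|\mid\mathcal A_0)\le C/p .$$

Integrating $\omega^j(\zeta-\zeta_0)/(1+\delta\omega)$ around the circle gives the result by Cauchy's formula. ∎

**Proof of Theorem 1.** Fix $a$ and let $\ell=\lceil C_0s^2/p\rceil$. Put $\tilde R=R^{1/2}UB_aU^\top R^{1/2}$, where $U$ is an independent Haar matrix. We first choose $B_a$ so that

$$\mathbb E\big[d_{TV}(P_{\tilde R},\mathcal W_p(I,m'));\,\mathcal G_1\big]\le C\rho\log(1/\varepsilon). \tag{14}$$

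*Small modes.* If $p\le\log(1/\varepsilon)$, take $B_a=I$. The Gaussian Kullback–Leibler formula and Pinsker's inequality give $d_{TV}(P_R,P_I)\le C\sqrt m\|R-I\|_F$ for every $R$.

For a unit vector $v$, the variable $(m'/m)v^\top R_0v$ is $\mathrm{Beta}(m'/2,\ell/2)$. By polarization, $\mathbb E\|R_0-I\|_F\le Cp\sqrt\ell/m$. Using (3), Lemma 2 and $\ell/m\le C\varepsilon$, the left side of (14) is at most $Cp\rho$.

*Large modes.* If $p>\log(1/\varepsilon)$, then $p\ge C$ and $e^{-p}\le\varepsilon$. Let $\mu$ be the expected spectral distribution of $R$ given $\mathcal A$. It has mean one. We have $\delta^2=p\ell/(mm')\asymp C_0\varepsilon x$, with $\delta^2\ge C_0\varepsilon x$. Hence

$$\delta_1/\delta\le C_1/\sqrt{C_0},\qquad x/\delta\le1/\sqrt{C_0}.$$

Choose $C_0$ large and then $\varepsilon$ small, so that Lemmas 4 and 0.4 apply. Let $\nu$ be the measure given by Lemma 4, and let the diagonal entries of $B_a$ be its $i/p$ quantiles, $i=1,\dots,p$.

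Put $X_R=(R-I)/(3\delta)$ and $X_B=U(B_a-I)U^\top/(3\delta)$. Both have norm at most one on $\mathcal A$. For every $l$, $\tau(X_B^l)$ is within $2/p$ of the corresponding moment under $\nu$, since $y^l$ has total variation at most $2$ on $[-1,1]$. Lemma 2 and $\delta_1\le\delta$ give

$$\mathbb E\Big(\sup_l\Big|\tau(X_R^l)-\int\Big(\frac{t-1}{3\delta}\Big)^ld\mu\Big|\ \Big|\ \mathcal A\Big)\le\frac Cp\sum_ll\,3^{-l}\le\frac Cp .$$

Now

$$\operatorname{tr}(\tilde R-I)^j=\operatorname{tr}(3\delta X_R+3\delta X_B+9\delta^2X_RX_B)^j .$$

This is a sum of $3^j$ monomials, each with at most $2j$ letters and a coefficient of at most $(3\delta)^j$. Condition on $R$ and move the rotation from $X_B$ onto $X_R$. Lemma 0.3, with $\theta=0$ and $\gamma=1$, shows that the normalized trace of each monomial is within $C^j/p$, in mean absolute value, of its value for free variables distributed according to $\mu$ and the spectrum of $B_a$.

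By the free moment–cumulant formula [15], this value is a polynomial of degree at most $2j$ in the marginal moments, with coefficients of total size at most $C^j$. Replacing the spectrum of $B_a$ by $\nu$ therefore changes it by at most $C^j/p$. Since $\mu\boxtimes\nu=\nu_0$,

$$\mathbb E\Big(\Big|\operatorname{tr}(\tilde R-I)^j-p\int(t-1)^jd\nu_0\Big|\ \Big|\ \mathcal A\Big)\le(C\delta)^j .$$

Draw $R_0$ independently, and apply Lemma 3 on $\mathcal A\cap\mathcal A_0$ with $\eta=C\delta$. By (3), the convexity of total variation and Lemma 0.4, the left side of (14) is at most

$$\sum_{j\ge1}(C\delta/\sqrt x)^j+C\delta^2/x+Ce^{-p}\le C\rho .$$

This proves (14).

*Independence.* Let $X_a=V_a/g_a$. In (4), $\hat\Sigma_a^{1/2}$ can be replaced by any other square root without changing the law, because $U_a$ is Haar. Condition on $\mathcal F_a$ and on $U_b$ for $b\ne a$. On the event that the MLE exists uniquely, Lemma 1 shows that the $X_b$, $b\neq a$, are then fixed. It also shows that $X_a$ is the shape of a draw from a mixture of the laws $P_{\tilde R}$.

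Replace $X_k,\dots,X_1$ one at a time by independent Wishart shapes. By (14) and $\mathbb P(\mathcal G_1^c)\le Ce^{-s}\le C\varepsilon$, the total cost in total variation is at most $C\rho\log(1/\varepsilon)$.

*Scale.* Write $W\sim\mathcal W_p(I,m')$ as $g\tilde W$ with $|\tilde W|=1$, and let $t=\tau(\tilde W)$. The trace of $W$ is independent of its shape. Given $\tilde W$, the variable $m'p\,gt$ is therefore $\chi^2_{m'p}$. It follows that the law of $(g,\tilde W)$ is within $C(m'p\operatorname{Var}\log t)^{1/2}$ of the product of its marginals.

We have $\log g=\log\tau(W)-\log t$, and the two terms are independent. Let $\psi'$ be the trigamma function. Bartlett's decomposition and $1/y\le\psi'(y)\le1/y+1/y^2$ give

$$\operatorname{Var}\log t=\frac1{p^2}\sum_{i=0}^{p-1}\psi'\Big(\frac{m'-i}2\Big)-\psi'\Big(\frac{m'p}2\Big)\le\frac C{m'^2}.$$

Attaching an independent scale thus costs at most $C\sqrt x\le C\rho$. This proves the theorem at $\Sigma=I$.

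For general $\Sigma$, equivariance shows that each $V_a$ is replaced in law by $\Sigma_a^{1/2}V_a\Sigma_a^{1/2}$, jointly over $a$. The only exception is the event that the MLE fails to exist uniquely, which has probability at most $C\varepsilon$. ∎

**Proof of Corollary 1.** For the lower bound, restrict to $\sigma^2=1$ and $\Sigma_b=I$ for $b\ne a$. Then $S_a\sim\mathcal W_{p_a}(\Sigma_a,m_a)$ is sufficient. For the upper bound, apply any procedure for the Wishart model to $V_a$. ∎

**Proof of Theorem 2.** Suppose that $m'\ge\kappa m_a$ along a subsequence, where $\kappa>0$. Note that $m_a\ge\sqrt N\to\infty$. Fix $h>0$ and $\alpha\in(0,1)$, and consider testing

$$\Sigma_a=I\quad\text{against}\quad\Sigma_a=\operatorname{diag}(e^t,e^{-t},1,\dots,1),\qquad t=h/\sqrt{m_a}.$$

The matrix $\sigma^2\Sigma_b$ is arbitrary, and all other factors are the identity.

Reject when $V_{11}-V_{22}>2z_\alpha/\sqrt{m'}$, where $z_\alpha$ is the upper $\alpha$ normal quantile. By the central limit theorem and the assumption on $V$, the limiting error probabilities are at most $\alpha$ and $\beta=\Phi(z_\alpha-h\sqrt\kappa)$, uniformly in $\sigma^2\Sigma_b$.

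The problem is invariant under the amenable group of invertible lower triangular matrices acting on mode $b$. The Hunt–Stein theorem [11, Section 8.5] provides an invariant test whose worst-case error probabilities are no larger. A maximal invariant is the flag $(\mathcal E_j)$, where $\mathcal E_j$ is spanned by the first $j$ rows of $Y_{(b)}$. By data processing, the divergence $\mathrm{KL}$ from the null law of the flag to its alternative law satisfies

$$\liminf\mathrm{KL}\ge(1-\alpha)\log(1/\beta)-\log2. \tag{15}$$

To bound $\mathrm{KL}$ from above, take $\sigma^2\Sigma_b=I$. The rows are then independent with covariance $I$ under the null and $\Omega=\Sigma_a\otimes I$ under the alternative. Here $\|\Omega-I\|\to0$ and $\|\Omega-I\|_F^2=(2+o(1))h^2/p_b$.

Let $P_j$ be the projection onto $\mathcal E_{j-1}^\perp$. The space $\mathcal E_j$ is determined by $\mathcal E_{j-1}$ and the image of row $j$ under $P_j$. Under the null, $\mathbb EP_j=(1-(j-1)/m_b)_+I$. The chain rule and $\|P(\Omega-I)P\|_F^2\le\operatorname{tr}(P(\Omega-I)^2)$ give

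$$\mathrm{KL}\le\frac{1+o(1)}4\sum_{j=1}^{p_b}\mathbb E\|P_j(\Omega-I)P_j\|_F^2\le(1+o(1))\frac{h^2}2\cdot\frac1{p_b}\sum_{j=1}^{p_b}\Big(1-\frac{j-1}{m_b}\Big)_+ .$$

The last average is $1-(p_b-1)/(2m_b)$ if $p_b\le m_b$, and it is at most $1/2$ otherwise. In both cases it is at most $1-y/4$.

Combine this with (15), divide by $h^2/2$, and let $h\to\infty$ and then $\alpha\to0$. The result is $\kappa\le1-y/4$. ∎

**Proof of Theorem 3.** Let $\ell=m-m_a^*\le ks^2/p$. Modes with $p\le\log(1/\varepsilon)$, the joint law, and general $\Sigma$ are handled as in the proof of Theorem 1, with $B_a=I$. It remains to treat one mode with $p>\log(1/\varepsilon)$.

Rescaling $R_0$ does not change the law of the shape, so we may compare $P_R$ with $P_{I+[R_0]}$. On $\mathcal A\cap\mathcal A_0$, both $R-I$ and $[R_0]$ are traceless and have norm at most $C\delta_1$. In Lemma 3, the term $j=1$ vanishes, and the terms $j\ge3$ sum to at most $Cp\rho^3$. Since $s\rho^3=s^4/N^{3/2}$, it is enough to prove the following.

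> On events of probability $1-Ce^{-p}$, both $\operatorname{tr}[R_0]^2$ and $\operatorname{tr}(R-I)^2$ are within $Cx(\varepsilon+s\rho^3)$ of $v=p^2\ell/m^2$ in mean absolute value.

*The beta matrix.* On $\mathcal A_0$ we have $\|W''\|\le C\varepsilon$ and $\|W''^\circ\|\le C\delta_1$. Thus $[R_0]=-W''^\circ+O(\rho\delta_1)$ in operator norm, and

$$\operatorname{tr}[R_0]^2=\operatorname{tr}(W''^\circ)^2+O(p\rho^3x).$$

The mean of $\operatorname{tr}(W''^\circ)^2$ is $(p^2+p-2)\ell/m^2=v+O(\varepsilon x)$. By the Gaussian Poincaré inequality and (5), its variance is at most

$$\frac{16}m\,\mathbb E\operatorname{tr}\big((W''^\circ)^2W''\big)\le C(\varepsilon x)^2 .$$

This proves the claim for $R_0$.

*A polynomial approximation to $R$.* Let $F=-\sum_{b\ne a}\Psi_a(Y,S_b^\circ)^\circ$, where $S_b^\circ$ acts on mode $b$. We show that on $\mathcal G_1$,

$$|\tau(A(R-I-F))|\le C\rho^3\|A\|\quad\text{for all symmetric }A. \tag{16}$$

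The operator $\Theta_a(D)-I+\sum_{b\ne a}D_b$ is a sum of boundedly many Kronecker products, each of norm $O(\rho^2)$. For $\|A\|\le1$, bound (8) gives

$$\tau(AH)=-\sum_{b\ne a}q(A\otimes D_b)+\tau(A)\,O(\rho^2)+O(\rho^3).$$

In particular $\tau(AH)=O(\rho^2)$. Replacing $A$ by $S_a^{-1/2}AS_a^{-1/2}=A+O(\rho)$ therefore changes it by $O(\rho^3)$. For traceless $A$, equation (11) now yields

$$\tau(A(R-I))=-\sum_{b\ne a}q(A\otimes D_b)+O(\rho^3).$$

By (10), $\|H_b\|_2\le C\rho^2$, and hence $\|D_b-S_b^\circ\|_2\le C\rho^2$. By (7), we may replace $D_b$ with $S_b^\circ$ at a cost of $O(\rho^3)$. Since $R-I-F$ is traceless, (16) follows.

By (6), (7) and (9), $F$ is $C\rho/\sqrt m$-Lipschitz in Frobenius norm on $\mathcal G$. Lemma 0.1 provides an event $\mathcal A'$, of probability at least $1-Ce^{-p}$, on which $\|F\|\le C\delta_1$. It also gives $\operatorname{Var}(\operatorname{tr}F^2\mid\mathcal A')\le C\delta_1^4$. Taking $A=R-I+F$ in (16), we obtain on $\mathcal A\cap\mathcal A'$ that

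$$|\operatorname{tr}(R-I)^2-\operatorname{tr}F^2|\le Cp\delta_1\rho^3\le Cxs\rho^3 .$$

*The second moment of $F$.* Let $(A_\alpha)$ be a basis of the traceless symmetric matrices on mode $a$ that is orthonormal for $\tau$. It has $d_a=(p_a^2+p_a-2)/2$ elements. Let $(E_\beta)$ be the union of such bases for the other modes, with $d=\sum_{b\ne a}d_b$ elements. By orthogonal invariance, $\sum_\beta E_\beta^2=dI$. We have

$$\tau(A_\alpha F)=-\sum_\beta q(A_\alpha\otimes E_\beta)\,q(E_\beta).$$

The quadratic forms here are centred, and $\operatorname{Cov}(q(T),q(T'))=2\tau(TT')/N$. Expand $\mathbb E\tau(A_\alpha F)^2$ as a sum over $\beta,\beta'$ of fourth moments.

- The only nonzero pairing contributes $4/N^2$ when $\beta=\beta'$.
- Each fourth cumulant is $8N^{-3}$ times a sum of six normalized traces, and each of these is at most $\tau(E_\beta^2E_{\beta'}^2)$ in absolute value. The cumulants sum to at most $48d^2/N^3$.

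Summing over $\alpha$,

$$\mathbb E\operatorname{tr}F^2=\frac{4p\,d_ad}{N^2}\big(1+O(\varepsilon)\big)=v+O(\varepsilon x+p\varepsilon^2x).$$

Finally, $\operatorname{tr}F^2$ is a nonnegative polynomial of degree eight in $Y$. By Gaussian hypercontractivity and the Cauchy–Schwarz inequality, conditioning on $\mathcal A'$ changes its mean by at most $Cp\varepsilon x\,e^{-p/2}\le C\varepsilon x$. This proves the claim for $R$, and with it the theorem. ∎

**Proof of Corollary 2.** The assumption implies that $N\to\infty$, $\varepsilon\to0$ and $s^4/N^{3/2}\to0$. Scale-invariant tests depend only on shapes, so Theorem 3 applies to the vector of decisions. ∎
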